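\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\Ab{{\rm Ab}}
\def\bG{\overline{G}}\def\bH{\overline{H}}\def\bW{\overline{W}}
\def\bh{\bar h}

\begin{document}

\title{\bf A short proof that an Artin group of spherical type determines its Coxeter graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Paris's theorem that Coxeter graphs of spherical type with
isomorphic Artin groups are isomorphic. The only results on Artin groups that it uses are
those of 1972 on divisibility and on the center.
\end{abstract}

\noindent
{\bf AMS Subject Classification:} Primary 20F36.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

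A {\it Coxeter graph} $\Gamma$ is given by a finite set $S$ of vertices and by a number
$m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for each pair of distinct vertices. The pair is an
edge, with label $m_{st}$, when $m_{st}\ge 3$. The {\it Artin group} $G$ of $\Gamma$ has
generating set $S$ and one relation
$$
sts\cdots = tst\cdots \qquad (m_{st} \text{ letters on each side})
$$
for each finite $m_{st}$. Imposing in addition $s^2=1$ for all $s\in S$ gives the
{\it Coxeter group} $W$. The graph and its Artin group are of {\it spherical type} when $W$
is finite. The group $G$ is the direct product of the Artin groups of the connected components
of $\Gamma$, and it is called {\it irreducible} when there is only one component.

In general an Artin group does not determine its graph \cite{BMMN}. Droms \cite{Dro} showed
that it does among graphs with all $m_{st}\in\{2,\infty\}$, and Paris \cite{Par} showed that
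it does among graphs of spherical type. We give a new proof of the latter result.

\begin{thm}[Paris]\label{main}
Two Coxeter graphs of spherical type, connected or not, have isomorphic Artin groups if and
only if they are isomorphic as labelled graphs.
\end{thm}

Paris separates the irreducible groups by three invariants. The first is the cohomological
dimension, computed from Deligne's asphericity theorem, Brieskorn's cohomology calculation
and the Salvetti complex. The second is the largest order of a finite subgroup of $G/Z(G)$,
computed from Bestvina's classification of these subgroups \cite{Bes}. The third is the rank
of the abelianization. He reduces to the irreducible case by an induction which rests on his
description of centralizers in terms of parabolic subgroups. He then has to carry the
invariants over to subgroups, because an isomorphism need not respect the irreducible factors.

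Other approaches have appeared in the course of proving stronger forms of rigidity. Cassella,
Paolini and Paolini \cite{CPP} distinguish Artin groups of spherical type by their first-order
theories. They use the list of all orders of torsion elements of $G/Z(G)$, and they treat
products by means of acylindrical hyperbolicity. Gavazzi, Haladjian and Paris \cite{GHP} and
Hughes, Ng, Ragosta, Scherich and Verberne \cite{HNRSV} distinguish the irreducible groups by
their finite quotients. In particular, \cite{GHP} reproves Theorem \ref{main} when one of the
graphs is connected, by a case analysis which includes computer calculations.

Our proof takes place in $\bG=G/Z(G)$. For irreducible $G$, a single greatest lower bound in
the divisibility order bounds the size of all finite subgroups of $\bG$ (Section 3). This
bound is then used twice. In Section 4 it forces all Coxeter elements into one factor of any
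direct decomposition of $\bG$, so that the other factor is trivial. In Section 5, combined
with the abelianization of $\bG$, it identifies the graph, apart from one ambiguity which is
settled directly. No topology, normal forms, parabolic subgroups or induction on the rank are
needed. Like \cite{Par}, we do use the list of finite Coxeter groups.

Several ideas are borrowed. The largest order of a finite subgroup of $\bG$, its value, and
the counting of letters which yields this value come from \cite{Par}. So do
Lemma \ref{basic}(1) and the use of the rank of the center. The lattice argument which
replaces Bestvina's theorem is an adaptation of Dehornoy's proof of torsion-freeness
\cite{Deh}; much more is known about roots of central elements, see \cite{Bes,LL}. Passing to
$\bG$ in order to have a unique direct decomposition is also done in \cite{CP,CPP}, and the
indecomposability of $\bG$ is known from these papers. Lemmas \ref{tensor} and \ref{remak}
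are folklore; see \cite{CH} for uniqueness of direct decompositions. What we have not seen
elsewhere is the proof of Proposition \ref{indec}, and the derivation of the whole theorem
from Proposition \ref{finite}.

In Sections 2 to 4, the graph $\Gamma$ is connected and of spherical type, and $n=|S|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

A {\it Coxeter element} of $G$, or of $W$, is a product of all the elements of $S$, each taken
once, in any order. We need the following textbook facts (\cite{Bou}, Ch.~V, \S\S 4 and 6).

\begin{prop}\label{coxeter}
(1) The group $W$ has a faithful irreducible representation on $\C^n$ in which each $s\in S$
has eigenvalues $-1,1,\dots,1$. The center of $W$ is $W\cap\{\pm 1\}$.

\smallskip
(2) The Coxeter elements of $W$ all have the same order $h$, the Coxeter number.
\end{prop}

We put
$$
\bh = h/|Z(W)|\,,\qquad \bG=G/Z(G)\,,\qquad \bW=W/Z(W)\,.
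$$
The natural epimorphism $G\to W$ induces an epimorphism $\bG\to\bW$. Let $\deg:G\to\Z$ be the
homomorphism with value $1$ on $S$, and let $G^+$ be the submonoid of $G$ generated by $S$.
The identity is the only element of $G^+$ of degree $\le 0$. Hence
$$
a\le b \iff a^{-1}b\in G^+
$$
defines a partial order on $G$, which is invariant under left multiplication. The next theorem
contains everything that we assume about Artin groups.

\begin{thm}[Brieskorn--Saito \cite{BS}, Deligne \cite{Del}]\label{classical}
(1) The defining relations of $G$ present $G^+$ as a monoid.

\smallskip
(2) Every nonempty finite subset of $G$ has a greatest lower bound for $\le$.

\smallskip
(3) The number $\bh$ is an integer. The element $\delta=\pi^{\bh}$ is the same for all Coxeter
elements $\pi$ of $G$, and it generates $Z(G)$.
\end{thm}

For (2) in this form, see also \cite{BGG}, Section 1.1. Part (3) is usually stated in terms of
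the fundamental element $\Delta$ (\cite{BS}, \S\S 5 and 7): the center is generated by
$\Delta=\pi^{h/2}$ if $-1\in W$, and by $\Delta^2=\pi^h$ otherwise.

Note that $\delta\in G^+$ and $\deg\delta=n\bh$, so $Z(G)$ is infinite cyclic. The two sides of
a defining relation involve the same letters. Therefore, by (1) and (3),
\begin{equation}\label{letters}
\text{for $k>0$, every positive word representing $\delta^k$ contains every letter of $S$.}
\end{equation}

\begin{lemma}\label{basic}
(1) Two elements of $G$ whose images commute in $\bG$ commute in $G$. In particular, $\bG$ has
trivial center.

\smallskip
(2) The images in $\bG$ and in $\bW$ of a Coxeter element of $G$ both have order $\bh$.
\end{lemma}

\begin{proof}
(1) Their commutator is a power of $\delta$ and has degree $0$.

(2) Both orders divide $\bh$ by Theorem \ref{classical}(3). Conversely, let $c$ be the image in
$W$. If $c^k\in Z(W)$, then $c^{k|Z(W)|}=1$. So $h$ divides $k|Z(W)|$, that is, $\bh$ divides
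$k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariants}

\begin{prop}\label{finite}
The largest order of a finite subgroup of $\bG$ is $\bh$.
\end{prop}

\begin{proof}
This order is attained, by Lemma \ref{basic}(2). Let $L$ be a finite subgroup of $\bG$, let
$K$ be its preimage in $G$, and put
$$
K_+=\{g\in K;\ \deg g\ge 0\}\,,\qquad R=\{g\in K;\ 0\le \deg g<n\bh\}\,.
$$
The set $R$ meets each coset of $\langle\delta\rangle$ in $K$ exactly once, so $|R|=|L|$. Let
$x$ be its greatest lower bound. Every element of $K_+$ has the form $r\delta^k$ with $r\in R$
and $k\ge 0$, and $r\le r\delta^k$. Thus $x$ is also the greatest lower bound of $K_+$.

Let $g\in K_+$, $g\ne 1$. By left invariance, $gx$ is the greatest lower bound of $gK_+$. Since
$gK_+\subset K_+$, we get $x\le gx$. In other words,
$$
b=x^{-1}gx\in G^+\,.
$$
The element $b^{|L|}$ is central, and it has positive degree because $b\neq 1$. So
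$b^{|L|}=\delta^k$ with $k>0$. By \eqref{letters}, a positive word for $b$ contains every
letter of $S$. Hence $\deg g=\deg b\ge n$.

Applying this to $g=r^{-1}r'$, we see that the degrees of two distinct elements $r,r'$ of $R$
differ by at least $n$. These degrees lie in $[0,n\bh)$, so $|L|=|R|\le\bh$.
\end{proof}

Our second invariant is the abelianization $\Ab(\bG)$. The presentation shows that $\Ab(G)$ is
free abelian on the {\it classes} of $S$, where two vertices are in the same class if a path
with odd labels joins them. We obtain $\Ab(\bG)$ by killing $\bh$ times the image of a Coxeter
element. Therefore
$$
\Ab(\bG)\simeq
\begin{cases}
\Z/n\bh & \text{if there is one class,}\\
\Z\oplus\Z/\bigl(\bh\gcd(n_1,n_2)\bigr) & \text{if there are two, of sizes $n_1$ and $n_2$.}
\end{cases}
$$
Table 1 lists each connected graph of spherical type with $n\ge 2$ exactly once; we write
$I_2(4)$ for $B_2$. The values of $h$ and $|Z(W)|$ are standard (\cite{Hum}, Sections 3.18 and
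3.19). There is one class, except in the last three rows, where the classes have sizes
$(1,n-1)$, $(2,2)$ and $(1,1)$.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c}
\hline
$\Gamma$ & $h$ & $|Z(W)|$ & $\bh$ & \rule{0pt}{14pt}$\Ab(\bG)$\\
\hline
$A_n$, $n\ge2$ & $n+1$ & 1 & $n+1$ & $\Z/n(n+1)$\\
$D_n$, $n\ge4$ even & $2n-2$ & 2 & $n-1$ & $\Z/n(n-1)$\\
$D_n$, $n\ge5$ odd & $2n-2$ & 1 & $2n-2$ & $\Z/n(2n-2)$\\
$E_6$ & 12 & 1 & 12 & $\Z/72$\\
$E_7$ & 18 & 2 & 9 & $\Z/63$\\
$E_8$ & 30 & 2 & 15 & $\Z/120$\\
$H_3$ & 10 & 2 & 5 & $\Z/15$\\
$H_4$ & 30 & 2 & 15 & $\Z/60$\\
$I_2(p)$, $p\ge5$ odd & $p$ & 1 & $p$ & $\Z/2p$\\
\hline
$B_n$, $n\ge3$ & $2n$ & 2 & $n$ & $\Z\oplus\Z/n$\\
$F_4$ & 12 & 2 & 6 & $\Z\oplus\Z/12$\\
$I_2(2p)$, $p\ge2$ & $2p$ & 2 & $p$ & $\Z\oplus\Z/p$\\
\hline
\end{tabular}
\caption{The two invariants of $\bG$.}
\end{table}

The two invariants agree for $B_p$ and $I_2(2p)$. The following lemma deals with this pair.

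\begin{lemma}\label{pair}
Let $p\ge 3$. The group $\bG$ has a non-cyclic abelian subgroup if $\Gamma=B_p$, and has none
if $\Gamma=I_2(2p)$.
\end{lemma}

\begin{proof}
The two end vertices of $B_p$ commute and lie in different classes. So they generate an abelian
subgroup of $\bG$ which maps onto the non-cyclic group $\Ab(\bG)\simeq\Z\oplus\Z/p$.

For $I_2(2p)$, with $S=\{s,t\}$ and $\pi=st$, the defining relation reads
$\pi^p=s^{-1}\pi^ps$, and $\delta=\pi^p$. Hence
$\bG=\langle s,\pi\mid \pi^p=1\rangle=\Z*(\Z/p)$. By the Kurosh subgroup theorem, every
subgroup of this group is a free product of cyclic groups, so the abelian ones are cyclic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Irreducibility}

We show here that $\bG$ is {\it indecomposable}, that is, not a direct product of two
nontrivial subgroups. We begin with a related property of $W$.

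\begin{lemma}\label{tensor}
If $W=U_1U_2$, where the subgroups $U_1$ and $U_2$ centralize each other, then one of them lies
in $Z(W)$.
\end{lemma}

\begin{proof}
The group $U_1\times U_2$ maps onto $W$, so it acts irreducibly on $\C^n$. Hence
$\C^n\simeq V_1\otimes V_2$, where $V_i$ is a representation of $U_i$ (\cite{Ser}, \S 3.2).
Take $s\in S$ and write $s=u_1u_2$ with $u_i\in U_i$. The eigenvalues of $s$ are the products
$\lambda_j\mu_k$ of an eigenvalue of $u_1$ on $V_1$ and an eigenvalue of $u_2$ on $V_2$, counted
with multiplicity. If both spaces had dimension at least $2$, we could number these so that
$$
\lambda_1\mu_1=-1\,,\qquad \lambda_1\mu_2=\lambda_2\mu_1=\lambda_2\mu_2=1\,.
$$
This contradicts $(\lambda_1\mu_1)(\lambda_2\mu_2)=(\lambda_1\mu_2)(\lambda_2\mu_1)$. So some
$V_i$ has dimension $1$, and then $U_i$ acts on $\C^n$ by scalars.
\end{proof}

\begin{prop}\label{indec}
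The group $\bG$ is indecomposable.
\end{prop}

\begin{proof}
Let $\bG=P\times Q$. By Lemma \ref{basic}(1), the preimages of $P$ and $Q$ in $G$ centralize
each other. Applying Lemma \ref{tensor} to their images in $W$, we may assume that $Q$ has
trivial image in $\bW$.

Let $\pi$ be any Coxeter element of $G$, and write its image in $\bG$ as $ab$, with $a\in P$
and $b\in Q$. By Lemma \ref{basic}(2), we have $a^{\bh}=b^{\bh}=1$. Moreover, $a$ and $\pi$
have the same image in $\bW$, so $a$ has order exactly $\bh$. By Proposition \ref{finite}, the
finite group $\langle a\rangle\times\langle b\rangle$ has order at most $\bh$. Hence $b=1$.

Thus every Coxeter element becomes trivial in $\bG/P$. Given distinct $s,t\in S$, let $y$ be a
product of the remaining elements of $S$, each taken once. Both $sty$ and $tsy$ are Coxeter
elements, so $s$ and $t$ commute in $\bG/P$. It follows that $Q\simeq\bG/P$ is abelian. Being a
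direct factor, it is then central in $\bG$, and so it is trivial by Lemma \ref{basic}(1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}

\begin{prop}\label{connected}
Among connected Coxeter graphs of spherical type with at least two vertices, $\Gamma$ is
determined by the isomorphism class of $\bG$.
\end{prop}

\begin{proof}
By Proposition \ref{finite}, the group $\bG$ determines $\bh$.

Suppose that $\Ab(\bG)$ is finite. Its order is $n\bh$, so $\bG$ also determines $n$. In the
first nine rows of Table 1, the pair $(n,\bh)$ is
\begin{gather*}
(n,n+1)\,,\qquad (n,n-1)\,,\qquad (n,2n-2)\ \text{ with $n\ge5$ odd}\,,\\
(6,12)\,,\quad (7,9)\,,\quad (8,15)\,,\quad (3,5)\,,\quad (4,15)\,,\quad
(2,p)\ \text{ with $p\ge 5$}\,,
\end{gather*}
and no pair occurs twice.

Suppose that $\Ab(\bG)$ is infinite. If its torsion subgroup has order $2\bh$, then
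$\Gamma=F_4$. Otherwise $\Gamma$ is $I_2(2\bh)$, or $\bh\ge 3$ and $\Gamma$ is $B_{\bh}$.
Lemma \ref{pair} decides between the two.
\end{proof}

\begin{lemma}\label{remak}
Let $K=P_1\times\dots\times P_p=Q_1\times\dots\times Q_q$ be a group with trivial center, where
all the subgroups $P_i$ and $Q_j$ are nontrivial and indecomposable. Then $p=q$ and, after
renumbering, $P_i=Q_i$ for all $i$.
\end{lemma}

\begin{proof}
As the center is trivial, $P_i$ is the centralizer of $\prod_{k\ne i}P_k$. An element of
$Q_1\times\dots\times Q_q$ centralizes a given subset if and only if each of its $q$ components
does. Hence $P_i=\prod_j(P_i\cap Q_j)$, and indecomposability gives $P_i\subset Q_j$ for some
$j$. In the same way $Q_j\subset P_k$ for some $k$. Since $P_i\neq\{1\}$, we have $k=i$ and
$P_i=Q_j$. So each $P_i$ is one of the $Q_j$, and conversely by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
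Isomorphic graphs clearly have isomorphic Artin groups. Conversely, let $\Gamma$ and $\Omega$ be
Coxeter graphs of spherical type with isomorphic Artin groups $G$ and $H$. Let $\Gamma$ consist
of $u$ isolated vertices and of components $\Gamma_1,\dots,\Gamma_p$ with at least two vertices
each. Define $v$ and $\Omega_1,\dots,\Omega_q$ in the same way for $\Omega$. With the obvious
notation,
$$
G=\Z^u\times G_1\times\dots\times G_p\,,\qquad H=\Z^v\times H_1\times\dots\times H_q\,.
$$
Comparing the centers, and the quotients by the centers, we obtain
$$
u+p=v+q\,,\qquad \bG_1\times\dots\times\bG_p\simeq\bH_1\times\dots\times\bH_q\,.
$$
The groups $\bG_i$ and $\bH_j$ are nontrivial by Table 1, have trivial center by
Lemma \ref{basic}, and are indecomposable by Proposition \ref{indec}. By Lemma \ref{remak}, we
have $p=q$ and, after renumbering, $\bG_i\simeq\bH_i$ for all $i$. Then
$\Gamma_i\simeq\Omega_i$ by Proposition \ref{connected}. Finally, $p=q$ gives $u=v$. Therefore
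$\Gamma\simeq\Omega$.
\end{proof}

\noindent
{\bf Remark.} The center was used only to count isolated vertices. So the proof also shows
that, among graphs of spherical type, $G/Z(G)$ alone determines $\Gamma$ up to isolated
vertices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
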